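\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\p}{\partial}
\newcommand{\io}{\int_\Omega}

\title{Persistence, convergence and critical mass in coagulation-fragmentation models with diffusion on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study discrete coagulation-fragmentation systems with detailed balance and size dependent diffusion on a bounded domain of any dimension. The entropy method shows that solutions stabilize weakly, but it does not say how much mass the limiting equilibrium retains. We determine this mass. We first construct global mass conserving solutions. Next, we prove a pointwise persistence property: each cluster density is eventually bounded below, uniformly in space, by almost its limiting value. We then use it to show that the Ball--Carr--Penrose dichotomy holds in the presence of diffusion. If the initial mass is at most critical, the solution converges strongly to the equilibrium of the same mass. Otherwise it converges componentwise to the critical equilibrium. The data may be large, no moment beyond the first is required, and the diffusion coefficients may tend to zero with the size. The Becker--D\"oring equations and Smoluchowski's Brownian kernel with Stokes--Einstein diffusion are both covered.

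\section{Introduction and the statements of the main results}

Clusters of particles that merge and break apart appear in the condensation of vapors, in colloids and in phase separation in alloys. A basic feature of these systems is saturation. Only a limited amount of matter can be held by finite clusters at equilibrium, and any excess goes into ever larger clusters. In a vessel that is not stirred, the clusters also diffuse, at rates which depend on their sizes.

Let $c_i(x,t)\ge0$ be the density of clusters made of $i$ particles. We consider the system
\begin{equation}\label{main}
\begin{cases}
\p_tc_i=d_i\Delta c_i+F_i(c),& x\in\Omega,\ t>0,\ i\ge1,\\
\p c_i/\p \mathbf n=0,& x\in\p\Omega,\\
c_i(x,0)=c_i^0(x),& x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$ ($n\ge1$) is a smooth bounded connected domain and
$$
F_i(c)=\frac12\sum_{j=1}^{i-1}W_{j,i-j}-\sum_{j=1}^\infty W_{ij},\qquad W_{ij}=a_{ij}c_ic_j-b_{ij}c_{i+j}.
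$$
The coagulation rates $a_{ij}$ and the fragmentation rates $b_{ij}$ are nonnegative and symmetric. The Becker--D\"oring model is the case where they vanish unless $\min\{i,j\}=1$. Under the detailed balance condition (H2) below, \eqref{main} has the constant equilibria $(Q_iz^i)_{i\ge1}$. Their mass is
$$
M(z)=\sum_{i\ge1}iQ_iz^i .
$$
We write $z_s$ for the radius of convergence of this series, and call $m_s=M(z_s)\in(0,\infty]$ the \emph{critical mass}.

For spatially homogeneous solutions the role of $m_s$ is well understood. Ball, Carr and Penrose \cite{BCP} proved the following dichotomy for the Becker--D\"oring equations (see also \cite{BC,Sl}). A solution of mass $m\le m_s$ converges strongly to the equilibrium of mass $m$, and a solution of mass $m>m_s$ converges weakly to the equilibrium of mass $m_s$. Carr and da Costa \cite{CdC} treated more general models. Ca\~nizo \cite{Ca} obtained the dichotomy for a large class of kernels, for data with higher moments.

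For \eqref{main}, global existence and mass conservation were studied in \cite{Wr,LW1,LM1,HR,CDF}, among others. The long time behavior was investigated by Collet and Poupaud \cite{CP}, by Lauren\c cot and Wrzosek \cite{LW2} for the Becker--D\"oring model, and by Lauren\c cot and Mischler \cite{LM2} for continuous sizes. The entropy method used there gives weak stabilization towards equilibria whose mass does not exceed the initial mass. Strong convergence, with rates, is known for the diffusive Aizenman--Bak model \cite{CaDF,DF} and for finite complex balanced networks without boundary equilibria \cite{FT}. Neither of these has a critical mass. As far as we know, the following problem has remained open for large data when $0<z_s<\infty$ and $d_i$ depends on $i$, even for the Becker--D\"oring model.

\begin{quote}
\emph{Which equilibrium does a solution of \eqref{main} select? In particular, can a subcritical solution lose mass to infinite sizes as $t\to\infty$?}
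\end{quote}

The objective of this paper is to answer this question. The difficulty comes from the space variable. Suppose that $c_1$ tends to some $z<z_s$ in every $L^p$ with $p<\infty$. Large clusters should then evaporate. But they move slowly, and they might gather on sets of vanishing measure and keep $c_1$ close to $z_s$ there. Convergence in $L^p$ says nothing about such sets, and \eqref{main} has no comparison principle. We overcome this with the approach to pointwise persistence that Issa and Shen \cite{IS} introduced for chemotaxis systems.

Throughout, $dx$ is Lebesgue measure divided by $|\Omega|$, and $\bar f=\io f\,dx$. We put
$$
\rho=\sum_{i\ge1}ic_i,\qquad w=\sum_{i\ge1}id_ic_i,\qquad X=\Big\{c:\ \|c\|_X=\sum_{i\ge1}i\|c_i\|_{L^1(\Omega)}<\infty\Big\}.
$$
The initial data satisfy
\begin{equation}\label{data}
0\le c_i^0\in C(\bar\Omega),\qquad \rho^0=\sum_{i\ge1}ic_i^0\in L^2(\Omega),\qquad m:=\io\rho^0>0 .
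\end{equation}
We make the following standing assumptions.

\medskip
\noindent{\bf (H1)} {\it The $d_i$ are positive, converge to a finite limit (possibly zero), and satisfy $d_i^{1/i}\to1$.}

\smallskip
\noindent{\bf (H2)} {\it There are $Q_i>0$ with $Q_1=1$ such that
$$
a_{ij}Q_iQ_j=b_{ij}Q_{i+j},\qquad \kappa_i:=Q_i/Q_{i+1}\to z_s\in(0,\infty).
$$}

\noindent{\bf (H3)} {\it There are $\alpha\in[0,1)$ and $A\ge1$ such that
$$
a_{1i}\ge A^{-1}i^\alpha,\qquad a_{ij}\le A\,d_j\,i^\alpha\quad\text{for } 1\le j\le i .
$$}

\noindent{\bf (H4)} {\it There is $\ell\in\{1,2,\dots,\infty\}$ such that $a_{ij}>0$ if and only if $\min\{i,j\}\le\ell$. For each $i\le\ell$, $a_{i,j+1}/a_{ij}\to1$ as $j\to\infty$.}

\medskip
For an integer $\nu\ge2$, the \emph{truncated system} consists of the equations \eqref{main} for $i\le\nu$, with $c_k\equiv0$ for $k>\nu$. Its solution is denoted by $c^\nu$. Our first theorem provides the solutions that we study.

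\begin{theorem}[Global existence]\label{thm1}
Assume (H1)--(H4) and \eqref{data}. Each $c^\nu$ is global. Every sequence $\nu\to\infty$ has a subsequence along which $c^\nu$ converges in $C([0,T];X)$ for all $T>0$. Every such limit $c$ is a mild solution of \eqref{main}, and there are constants $B_i$ such that
$$
0\le c_i\le B_i,\qquad \io\rho(x,t)\,dx=m\quad\text{for all }t\ge0 .
$$
\end{theorem}

We call these limits \emph{admissible solutions}.

\begin{remark}
\begin{itemize}
\item[(1)] For the Becker--D\"oring model ($\ell=1$), (H3) only says that $a_{1i}$ is comparable to $i^\alpha$. It puts no restriction on the $d_i$. If $\inf_id_i>0$, the upper bound in (H3) is $a_{ij}\le C(i^\alpha+j^\alpha)$.
\item[(2)] Smoluchowski's model
$$
d_i=i^{-1/3},\qquad a_{ij}=(d_i+d_j)(i^{1/3}+j^{1/3})
$$
satisfies (H1), (H3) and (H4) with $\alpha=1/3$ and $\ell=\infty$. The usual choice $Q_i=z_s^{1-i}e^{-\sigma(i^{2/3}-1)}$ with $\sigma>0$ satisfies (H2), with $b_{ij}$ defined by detailed balance, and gives $m_s<\infty$.
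\item[(3)] Existence by truncation is classical; see \cite{Wr,LW1,LM1,CDF}. We give the proof because the later sections need estimates that are uniform in time. Uniqueness is not claimed. The next two theorems hold for every admissible solution.
\end{itemize}
\end{remark}

The next theorem is on pointwise persistence.

\begin{theorem}[Persistence]\label{thm2}
Assume (H1)--(H4) and \eqref{data}, and let $c$ be an admissible solution. There is $z\in[0,z_s]$ with $M(z)\le m$ such that the following hold for every $i\ge1$.
\begin{itemize}
\item[(1)] $c_i(\cdot,t)\to Q_iz^i$ in $L^p(\Omega)$ as $t\to\infty$, for all $1\le p<\infty$.
\item[(2)] $\displaystyle\liminf_{t\to\infty}\ \essinf_{x\in\Omega}c_i(x,t)\ge Q_iz^i$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Part (1) is the type of conclusion reached in \cite{CP,LW2,LM2}, and we prove it by the same entropy method. That $z>0$ follows from Theorem \ref{thm3}.
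\item[(2)] Part (2) adapts the two steps of \cite[Lemmas 3.2 and 3.3]{IS}. Below a threshold, the per capita growth rate of one component has a lower bound, so a scalar comparison applies. Diffusion then turns a lower bound on part of the domain into a lower bound everywhere. In \cite{IS} the competitors are bounded. Here the total absorption rate $\sum_ka_{ik}c_k$ is not known to be bounded. We use instead that, below the threshold, large clusters emit more $i$-clusters than they absorb.
\end{itemize}
\end{remark}

Our main theorem identifies the limit.

\begin{theorem}[Convergence and critical mass]\label{thm3}
Assume (H1)--(H4) and \eqref{data}, and let $c$ be an admissible solution. The number $z$ in Theorem \ref{thm2} is the unique $z\in(0,z_s]$ with
$$
M(z)=\min\{m,m_s\}.
$$
Moreover, the following hold.
\begin{itemize}
\item[(1)] If $m\le m_s$, then
$$
\lim_{t\to\infty}\sum_{i\ge1}i\,\|c_i(\cdot,t)-Q_iz^i\|_{L^1(\Omega)}=0 .
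$$
\item[(2)] If $m>m_s$, then $z=z_s$, and exactly the excess mass escapes to infinite sizes:
$$
\lim_{N\to\infty}\lim_{t\to\infty}\sum_{i>N}i\io c_i(x,t)\,dx=m-m_s .
$$
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Only the mean of $\rho^0$ matters. The data may be far above the critical density in part of $\Omega$.
\item[(2)] The proof compares two time averages of $c_1$, weighted by the mass of the large clusters. Entropy dissipation forces this average to be at least $z_s$. A duality estimate, combined with Theorem \ref{thm2}(2), forces it to be at most $z$. Hence either $z=z_s$ or the large clusters carry no mass.
\item[(3)] Playing the entropy dissipation against a linearly growing moment of order $2-\alpha$ is an idea of Ca\~nizo \cite{Ca}. The duality estimate goes back to Pierre and Schmitt \cite{PS}, and was applied to \eqref{main} in \cite{CDF}. The new step is Lemma \ref{upper}, where pointwise persistence turns that estimate into information at the location of the large clusters. We also truncate the moment at a size depending on time. This removes the need for higher moments of the data, also in the homogeneous case.
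\item[(4)] We do not obtain a rate of convergence, and we do not treat $\alpha=1$ or $z_s=\infty$.
\end{itemize}
\end{remark}

Section 2 contains the a priori estimates and the proof of Theorem \ref{thm1}. In Section 3 we study persistence and prove Theorem \ref{thm2}. In Section 4 we identify the limit and prove Theorem \ref{thm3}.

\section{Global existence and uniform estimates}

In this section we derive estimates for the truncated system and prove Theorem \ref{thm1}. Constants $C$ and $C_i$ may depend on $\Omega$, the coefficients and the data, but never on $\nu$, $t$, $T$ or $R$. We put $d^*=\sup_id_i$ and $q_i=Q_iz_s^i$. By (H2), $\log q_i=o(i)$.

We use the following standard properties of the Neumann heat semigroup. It is positive, and for some $\lambda>0$,
\begin{align}
\|e^{t\Delta}f\|_{L^{p'}}&\le C\big(1+t^{-\frac n2(\frac1p-\frac1{p'})}\big)\|f\|_{L^p}&&(t>0,\ 1\le p\le p'\le\infty),\label{heat1}\\
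\|e^{t\Delta}f-\bar f\|_{L^\infty}&\le Ce^{-\lambda t}\|f\|_{L^1}&&(t\ge1).\label{heat2}
\end{align}
It is also a compact semigroup on $L^1(\Omega)$. Hence the map $f\mapsto\int_0^te^{(t-s)d_i\Delta}f(s)\,ds$ takes bounded subsets of $L^\infty(0,T;L^1)$ to precompact subsets of $C([0,T];L^1)$.

It is convenient to write
\begin{equation}\label{split}
F_i(c)=G_i-\beta_ic_i-c_i\sum_{k\le i}a_{ik}c_k+\sum_{k>i}\big(b_{i,k-i}-a_{ik}c_i\big)c_k,
\end{equation}
where $G_i=\frac12\sum_{j<i}a_{j,i-j}c_jc_{i-j}$ and $\beta_i=\frac12\sum_{j<i}b_{j,i-j}$. By (H2) and (H4), for each $i\le\ell$,
\begin{equation}\label{ratio}
\frac{b_{i,k-i}}{a_{ik}}=\frac{a_{i,k-i}}{a_{ik}}\,\frac{Q_iQ_{k-i}}{Q_k}\longrightarrow q_i\quad\text{as }k\to\infty .
\end{equation}

In Lemmas \ref{bounds}--\ref{entropy} we write $c$ for $c^\nu$. The truncated system has a unique nonnegative classical solution on a maximal time interval. For every sequence $(\varphi_i)$,
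\begin{equation}\label{weak}
\sum_{i\le\nu}\varphi_iF_i=\frac12\sum_{i,j\le\nu}\big(\varphi_{i+j}\mathbf 1_{\{i+j\le\nu\}}-\varphi_i-\varphi_j\big)W_{ij}.
\end{equation}
Note that $W_{ij}=a_{ij}c_ic_j$ when $i+j>\nu$. The choice $\varphi_i=i$ gives
\begin{equation}\label{mass}
\p_t\rho=\Delta w-\Lambda,\qquad \Lambda=\frac12\sum_{i,j\le\nu,\ i+j>\nu}(i+j)a_{ij}c_ic_j\ge0 .
\end{equation}
In particular $\bar\rho\le m$ and $\int_0^t\io\Lambda\le m$.

\begin{lemma}\label{bounds}
The solution $c^\nu$ is global, and there are constants $B_i$, independent of $\nu$, such that $0\le c_i\le B_i$. Moreover,
\begin{equation}\label{Fbound}
|F_i(c)|\le C_i(1+\rho).
\end{equation}
\end{lemma}

\begin{proof}
First let $i\le\ell$, and argue by induction on $i$. By \eqref{ratio}, $\gamma_i=\sup_{k>i}b_{i,k-i}/a_{ik}$ is finite. By the induction hypothesis, $G_i\le C_i$. Thus \eqref{split} gives $F_i\le C_i-a_{ii}c_i^2$ wherever $c_i\ge\gamma_i$. The maximum principle yields
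$$
c_i\le\max\big\{\|c_i^0\|_\infty,\ \gamma_i,\ (C_i/a_{ii})^{1/2}\big\}.
$$

Next let $\ell<i$. Every nonzero term of $G_i$ contains a factor with index at most $\ell$, and $b_{i,k-i}=0$ for $k>i+\ell$. Hence
$$
\p_tc_i-d_i\Delta c_i+c_i\le C_i\sum_{|k-i|\le\ell}c_k .
$$
Suppose that each $c_k$ is bounded in $L^p$, uniformly in $t$ and $\nu$. By Duhamel's formula and \eqref{heat1}, each $c_k$ is then bounded in $L^{p'}$ in the same sense, provided that $0\le\frac1p-\frac1{p'}<\frac2n$. Starting from $p=1$, we reach $p=\infty$ in finitely many steps.

These bounds imply global existence. Finally, $a_{ik}+b_{i,k-i}\le C_ik$ for $k>i$ by (H3), (H4) and \eqref{ratio}. This gives \eqref{Fbound}.
\end{proof}

For real $R\ge1$, define the truncated moment
$$
\Phi_R(t)=\sum_i\varphi_i^R\io c_i(x,t)\,dx,\qquad \varphi^R_i=i\min\{i,R\}^{1-\alpha},
$$
and put
$$
\omega(R)=\sum_ii\min\{i/R,1\}^{1-\alpha}\io c_i^0 .
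$$
Then $\Phi_R(0)\le R^{1-\alpha}\omega(R)$, and $\omega(R)\to0$ as $R\to\infty$ by dominated convergence.

\begin{lemma}\label{duality}
For all $T>0$ and $1\le R\le\nu$,
\begin{gather}
\int_0^T\Big(\io\rho w-\bar\rho\,\bar w\Big)dt\le C,\label{dual}\\
\Phi_R(T)+R^{1-\alpha}\int_0^T\!\!\io\Lambda\le R^{1-\alpha}\omega(R)+C(1+T).\label{moment}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi$ solve $-\Delta\psi=\rho-\bar\rho$ with the Neumann condition and $\bar\psi=0$. Then $\psi=\int_0^\infty(e^{s\Delta}\rho-\bar\rho)\,ds$. The integrand is at least $-m$, so \eqref{heat2} gives $\psi\ge-Cm$. By \eqref{mass},
$$
\frac12\frac d{dt}\io|\nabla\psi|^2=\io\psi(\Delta w-\Lambda)\le-\io(\rho-\bar\rho)w+Cm\io\Lambda .
$$
Since $\|\nabla\psi(0)\|_{L^2}\le C\|\rho^0\|_{L^2}$ and $\int_0^T\io\Lambda\le m$, \eqref{dual} follows. Because $\bar w\le d^*m$, we also have
\begin{equation}\label{rhow}
\int_0^T\!\!\io\rho w\le C(1+T).
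\end{equation}

Now let $\varphi_i=\varphi_i^R=ig(i)$, where $g(s)=\min\{s,R\}^{1-\alpha}$ is nondecreasing. For $j\le i$,
$$
0\le\varphi_{i+j}-\varphi_i-\varphi_j\le i\big(g(i+j)-g(i)\big)+jg(i+j)\le3j\,i^{1-\alpha}.
$$
By (H3), this implies $(\varphi_{i+j}-\varphi_i-\varphi_j)W_{ij}\le3A\,(ic_i)(jd_jc_j)$. Also, $\varphi_{i+j}=(i+j)R^{1-\alpha}$ when $i+j>\nu$. Therefore \eqref{weak} gives
$$
\Phi_R'+R^{1-\alpha}\io\Lambda\le3A\io\rho w .
$$
Together with \eqref{rhow}, this proves \eqref{moment}.
\end{proof}

We define the entropy and two parts of its dissipation by
\begin{gather*}
H(c)=\sum_ih_i(c_i),\qquad h_i(c_i)=\io\Big(c_i\log\frac{c_i}{q_i}-c_i\Big),\\
I(c)=\sum_id_i\io|\nabla\sqrt{c_i}|^2,\qquad
D(c)=\sum_ia_{1i}\io\big(\sqrt{c_1c_i}-\sqrt{\kappa_ic_{i+1}}\big)^2 .
\end{gather*}
For the truncated system, the sum defining $D$ runs over $i<\nu$.

\begin{lemma}\label{entropy}
Let $\tilde H=H(c)+\bar\rho\log2$. There are $\varepsilon_\nu\to0$ such that, for large $\nu$,
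$$
\tilde H'+I+D\le\varepsilon_\nu,\qquad \tilde H(0)\le C,\qquad \tilde H\ge-C .
$$
\end{lemma}

\begin{proof}
For large $\nu$, some $c_k^0$ with $k\le\nu$ is not identically zero. Since $a_{1j},b_{1j}>0$ for all $j$, the strong maximum principle shows that $c_k$, then $c_1$, and then every $c_i$ with $i\le\nu$ is positive for $t>0$.

Put $p_i=2^{-i}q_i=Q_i(z_s/2)^i$. Then
$$
\tilde H=\sum_{i\le\nu}\io\Big(c_i\log\frac{c_i}{p_i}-c_i\Big)\ge-\sum_ip_i>-\infty .
$$
Since $s\log s\le s^2$ and $|\log p_i|\le Ci$, we have $\tilde H(0)\le\|\rho^0\|_{L^2}^2+Cm$.

We use \eqref{weak} with $\varphi_i=\log(c_i/p_i)$. Put $\xi=c_ic_j/(p_ip_j)$ and $\eta=c_{i+j}/p_{i+j}$. If $i+j\le\nu$, the corresponding term is
$$
-a_{ij}p_ip_j(\xi-\eta)(\log\xi-\log\eta)\le-4\big(\sqrt{a_{ij}c_ic_j}-\sqrt{b_{ij}c_{i+j}}\big)^2 .
$$
If $i+j>\nu$, it is $-a_{ij}p_ip_j\,\xi\log\xi\le a_{ij}p_ip_j$. The diffusion terms contribute $-4I$. As $b_{1i}=\kappa_ia_{1i}$, the inequality follows with $\varepsilon_\nu=\sum_{i+j>\nu}a_{ij}p_ip_j$. This tends to zero because $a_{ij}\le Cij$ and $p_i$ decays geometrically.
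\end{proof}

The next lemma shows that large clusters carry little entropy, even if they concentrate in space.

\begin{lemma}\label{tail}
For each $K>0$, $\sum_{i>N}|h_i(c_i)|\to0$ as $N\to\infty$, uniformly over all nonnegative $c\in X$ with $\|c\|_X\le m$ and $I(c)\le K$.
\end{lemma}

\begin{proof}
Fix $p>1$ with $H^1(\Omega)\subset L^{2p}(\Omega)$. Then $\|c_i\|_{L^p}\le C(K/d_i+m)$. We may assume that $\bar c_i>0$. Jensen's inequality, first for $dx$ and then for the probability measure $c_i\,dx/\bar c_i$, gives
$$
\bar c_i\log\bar c_i\le\io c_i\log c_i\le\frac{\bar c_i}{p-1}\Big(p\log\big(C(K/d_i+m)\big)+\log\frac1{\bar c_i}\Big).
$$
Let $\varepsilon>0$. For $i>m$ we have $\bar c_i\le1$, and $s\log(1/s)\le\varepsilon is+e^{-\varepsilon i}$ for $s>0$. By (H1) and (H2), $\log d_i$ and $\log q_i$ are $o(i)$. Hence, for all $i$ larger than a number depending on $\varepsilon$ and $K$,
$$
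|h_i(c_i)|\le C\big(\varepsilon i\bar c_i+e^{-\varepsilon i}\big).
$$
The lemma follows by summing over $i>N$, and letting $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We now prove Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{Fbound}, $F_i(c^\nu)$ is bounded in $L^\infty(0,\infty;L^1)$. Hence $(c_i^\nu)_\nu$ is precompact in $C([0,T];L^1)$ for each $i$ and $T$. By \eqref{moment}, for $t\le T$ and $\nu\ge R$,
\begin{equation}\label{tight}
\sum_{i>R}i\io c_i^\nu(t)+\int_0^t\!\!\io\Lambda\le\omega(R)+C(1+T)R^{\alpha-1}.
\end{equation}
The right side tends to zero as $R\to\infty$. A diagonal argument therefore gives a subsequence converging in $C([0,T];X)$ for all $T$.

Let $c$ be such a limit. It inherits the bounds $B_i$. These bounds, the estimate $a_{ik}+b_{i,k-i}\le C_ik$ and \eqref{split} show that $F_i(c^\nu)\to F_i(c)$ in $L^1(\Omega\times(0,T))$. So $c$ is a mild solution. Finally, \eqref{tight} shows that $\int_0^T\io\Lambda\to0$ as $\nu\to\infty$, and mass conservation follows from \eqref{mass}.
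\end{proof}

\begin{corollary}\label{est}
Every admissible solution satisfies \eqref{Fbound} and the following.
\begin{itemize}
\item[(i)] $\int_0^T\big(\io\rho w-m\bar w\big)dt\le C$ for all $T>0$.
\item[(ii)] $\Phi_R(t)\le R^{1-\alpha}\omega(R)+C(1+t)$ for all $t\ge0$ and $R\ge1$.
\item[(iii)] $\int_0^\infty(I+D)\,dt<\infty$.
\item[(iv)] There is a bounded nonincreasing function $\hat H$ with $H(c(t))=\hat H(t)$ for a.e.\ $t>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i)--(iii) follow from Lemmas \ref{duality} and \ref{entropy} by Fatou's lemma and weak lower semicontinuity. For (iii), let $\nu\to\infty$ first and then $T\to\infty$.

For (iv), the functions $\tilde H(c^\nu(t))-\varepsilon_\nu t$ are nonincreasing. By Helly's theorem, along a further subsequence they converge for every $t$ to a bounded nonincreasing function. By Fatou's lemma, $\liminf_\nu I(c^\nu(t))<\infty$ for a.e.\ $t$. Fix such a $t$, and pass to a subsequence along which $I(c^\nu(t))$ is bounded. Then $I(c(t))<\infty$. Each $h_i(c_i^\nu(t))$ converges to $h_i(c_i(t))$, because $c_i^\nu\le B_i$. By Lemma \ref{tail}, $\tilde H(c^\nu(t))\to H(c(t))+m\log2$. This proves (iv).
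\end{proof}

\section{Persistence}

In this section we prove Theorem \ref{thm2}. From now on, $c$ is a fixed admissible solution. We first prove three lemmas.

\begin{lemma}\label{stab}
There is $z\in[0,z_s]$ with $M(z)\le m$ such that $c_i(\cdot,t)\to Q_iz^i$ in $L^1(\Omega)$ as $t\to\infty$, for every $i$.
\end{lemma}

\begin{proof}
Let $t_k\to\infty$. Each $c_i$ is bounded, and $F_i(c)$ is bounded in $L^\infty(0,\infty;L^1)$. By Duhamel's formula from time $t_k-1$, we may pass to a subsequence such that
$$
c_i(\cdot,t_k+\cdot)\to c_i^*\quad\text{in } C([0,1];L^1)\quad\text{for every } i .
$$
By Corollary \ref{est}(iii), we may also assume that $(I+D)(c(t_k+s))\to0$ for a.e.\ $s\in(0,1)$.

For such $s$, each $c_i^*(s)$ is constant in $x$, and $c_1^*(s)c_i^*(s)=\kappa_ic_{i+1}^*(s)$. Hence $c_i^*(s)=Q_iy^i$ with $y=c_1^*(s)$. Fatou's lemma gives $M(y)\le m$, and so $y\le z_s$. By Lemma \ref{tail} and Corollary \ref{est}(iv), for a.e.\ $s$,
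$$
\lim_{t\to\infty}\hat H(t)=\lim_{k\to\infty}H(c(t_k+s))=\sum_ih_i(Q_iy^i).
$$
The function $r\mapsto r\log(r/q_i)-r$ is strictly decreasing on $[0,q_i]$. So the last sum is strictly decreasing in $y$ on $\{y\in[0,z_s]:M(y)\le m\}$. It follows that $y$ equals a number $z$ that depends neither on $s$ nor on the sequence $(t_k)$. By continuity in $s$, $c_i^*(0)=Q_iz^i$. Since $(t_k)$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{threshold}
For every $i\ge1$ and $\theta\in(0,1)$ there is $K=K(i,\theta)>0$ such that, for all $\nu\ge i$,
$$
F_i(c^\nu)\ge-Kc_i^\nu\quad\text{wherever } c_i^\nu\le\theta q_i .
$$
\end{lemma}

\begin{proof}
There is $k_0\ge i$ such that $b_{i,k-i}\ge\theta q_ia_{ik}$ for all $k>k_0$. If $i\le\ell$, this follows from \eqref{ratio}. If $i>\ell$, it holds because $a_{ik}=0$ for $k>i$. Where $c_i^\nu\le\theta q_i$, the terms with $k>k_0$ in \eqref{split} are thus nonnegative. We may take $K=1+\beta_i+\sum_{k\le k_0}a_{ik}B_k$.
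\end{proof}

\begin{lemma}\label{compare}
With $K$ as in Lemma \ref{threshold}, for all $t\ge0$ and $\tau>0$,
\begin{equation}\label{lower}
c_i(\cdot,t+\tau)\ge e^{-K\tau}e^{\tau d_i\Delta}\min\{c_i(\cdot,t),\theta q_i\}\quad\text{a.e.\ in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ solve $\p_sv=d_i\Delta v-Kv$ for $s>t$, with the Neumann condition and $v(t)=\min\{c_i^\nu(t),\theta q_i\}$. Then $v\le\theta q_i$. On the set where $v>c_i^\nu$, Lemma \ref{threshold} applies and gives
$$
(\p_s-d_i\Delta)(v-c_i^\nu)\le-K(v-c_i^\nu).
$$
By the maximum principle, $v\le c_i^\nu$. This is \eqref{lower} for $c^\nu$, and we let $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) follows from Lemma \ref{stab} and the bounds $c_i\le B_i$.

For (2), fix $\theta$ and $\tau$. As $t\to\infty$, $\min\{c_i(\cdot,t),\theta q_i\}$ converges in $L^1$ to the constant $\min\{Q_iz^i,\theta q_i\}$. By \eqref{heat1} with $p=1$ and $p'=\infty$, the right side of \eqref{lower} converges uniformly in $x$. Hence
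$$
\liminf_{t\to\infty}\ \essinf_{x\in\Omega}c_i(x,t)\ge e^{-K\tau}\min\{Q_iz^i,\theta q_i\}.
$$
Let $\tau\to0$ and then $\theta\to1$. Since $Q_iz^i\le q_i$, (2) follows.
\end{proof}

\section{Convergence and critical mass}

In this section we prove Theorem \ref{thm3}. Let $z$ be as in Theorem \ref{thm2}. We write
$$
\rho_{\le N}=\sum_{i\le N}ic_i,\qquad \rho_{>N}=\sum_{i>N}ic_i,
$$
and define $w_{\le N}$ and $w_{>N}$ in the same way. By mass conservation and Theorem \ref{thm2}(1),
\begin{equation}\label{excess}
\lim_{t\to\infty}\io\rho_{>N}=m-\sum_{i\le N}iQ_iz^i .
\end{equation}
Put
$$
\sigma_N=\sup_{i>N}d_i-\inf_{i>N}d_i,\qquad \delta_N=\sup_{i>N}\Big|\frac{i\kappa_i}{i+1}-z_s\Big| .
$$
Both tend to zero as $N\to\infty$, by (H1) and (H2).

The first lemma says that, on average, large clusters do not sit where $c_1$ exceeds $z$.

\begin{lemma}\label{upper}
For every $N\ge1$,
$$
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\io(c_1-z)\rho_{>N}\le\frac{\sigma_Nm^2}{d_1}.
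$$
\end{lemma}

\begin{proof}
For a.e.\ $t$, the integral $\io\rho w$ is finite, and
\begin{equation}\label{cov}
\begin{aligned}
\io\rho w-m\bar w={}&\io(\rho_{\le N}-\bar\rho_{\le N})\,w+\io\rho_{>N}\,(w_{\le N}-\bar w_{\le N})\\
&+\Big(\io\rho_{>N}w_{>N}-\bar\rho_{>N}\bar w_{>N}\Big).
\end{aligned}
\end{equation}
Let $\varepsilon>0$. By Theorem \ref{thm2}, $\bar c_i\to Q_iz^i$, and the essential infimum of $c_i-\bar c_i$ tends to zero. So there is $t_\varepsilon$ such that, for $t\ge t_\varepsilon$ and a.e.\ $x\in\Omega$,
$$
\rho_{\le N}-\bar\rho_{\le N}\ge-\varepsilon,\qquad w_{\le N}-\bar w_{\le N}\ge d_1(c_1-z)-\varepsilon .
$$
Since these bounds are pointwise, they can be integrated against $w$ and $\rho_{>N}$, which are only known to be bounded in $L^1$. For the last term of \eqref{cov}, the Cauchy--Schwarz inequality gives
$$
\io\rho_{>N}w_{>N}-\bar\rho_{>N}\bar w_{>N}\ge\Big(\inf_{i>N}d_i\Big)\io\rho_{>N}^2-\Big(\sup_{i>N}d_i\Big)(\bar\rho_{>N})^2\ge-\sigma_Nm^2 .
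$$
Therefore, for a.e.\ $t\ge t_\varepsilon$,
$$
\io\rho w-m\bar w\ge d_1\io(c_1-z)\rho_{>N}-\varepsilon(d^*+1)m-\sigma_Nm^2 .
$$
For $t<t_\varepsilon$, the left side is at least $-d^*m^2$, and $\big|\io(c_1-z)\rho_{>N}\big|\le(B_1+z)m$. We integrate over $(0,T)$ and use Corollary \ref{est}(i). The lemma follows on dividing by $T$ and letting $T\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The second lemma says that, on average, large clusters do not sit where $c_1$ is below $z_s$.

\begin{lemma}\label{lowerL}
For every $N\ge1$,
$$
\liminf_{T\to\infty}\frac1T\int_0^T\!\!\io(c_1-z_s)\rho_{>N}\ge-\delta_Nm-z_s(N+1)Q_{N+1}z^{N+1}.
$$
\end{lemma}

\begin{proof}
For $R\ge N+1$, put
$$
S_R=\sum_{N<i\le R}i\,(c_1c_i-\kappa_ic_{i+1}).
$$
We have $i\kappa_i\ge(z_s-\delta_N)(i+1)$ for $i>N$. Hence
$$
\sum_{N<i\le R}i\kappa_ic_{i+1}\ge z_s\sum_{N+1<k\le R}kc_k-\delta_N\rho ,
$$
and so
\begin{equation}\label{S1}
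S_R\le(c_1-z_s)\rho_{>N}+z_s(N+1)c_{N+1}+z_s\rho_{>R}+\delta_N\rho .
\end{equation}

By (H3), $i^2/a_{1i}\le A\varphi_i^R\le A\varphi^R_{i+1}$ for $i\le R$. Since $c_1\le B_1$ and $\kappa_i$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}\label{S2}
\io|S_R|\le D^{1/2}\Big(\sum_{i\le R}\frac{2i^2}{a_{1i}}\io(c_1c_i+\kappa_ic_{i+1})\Big)^{1/2}\le C\,(D\,\Phi_R)^{1/2}.
\end{equation}

Fix $L\ge1$, and define $R=R(T)$ by $R^{1-\alpha}=LT$. Then $L\,\omega(R(T))\to0$ as $T\to\infty$. By Corollary \ref{est}(ii), there is $C_0$, independent of $L$, such that for all large $T$ and all $t\le T$,
\begin{equation}\label{S3}
\Phi_R(t)\le C_0T,\qquad \io\rho_{>R}\le\frac{\Phi_R(t)}{R^{1-\alpha}}\le\frac{C_0}{L}.
\end{equation}
It follows from \eqref{S2} and \eqref{S3} that, for every fixed $T_0$,
$$
\frac1T\int_0^T\!\!\io|S_R|\le\frac C{\sqrt T}\int_0^TD^{1/2}dt\le\frac C{\sqrt T}\int_0^{T_0}D^{1/2}dt+C\Big(\int_{T_0}^\infty D\,dt\Big)^{1/2}.
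$$
By Corollary \ref{est}(iii), the left side tends to zero as $T\to\infty$.

We now average \eqref{S1} over $\Omega\times(0,T)$. Using \eqref{S3} and $\bar c_{N+1}(t)\to Q_{N+1}z^{N+1}$, we obtain
$$
\liminf_{T\to\infty}\frac1T\int_0^T\!\!\io(c_1-z_s)\rho_{>N}\ge-\delta_Nm-z_s(N+1)Q_{N+1}z^{N+1}-\frac{z_sC_0}{L}.
$$
Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We subtract the two averages in Lemmas \ref{upper} and \ref{lowerL}. By \eqref{excess},
$$
(z_s-z)\Big(m-\sum_{i\le N}iQ_iz^i\Big)\le\frac{\sigma_Nm^2}{d_1}+\delta_Nm+z_s(N+1)Q_{N+1}z^{N+1}.
$$
Since $M(z)\le m<\infty$, the right side tends to zero as $N\to\infty$. Both $z_s-z$ and $m-M(z)$ are nonnegative, so
\begin{equation}\label{alt}
(z_s-z)\big(m-M(z)\big)=0 .
\end{equation}

(1) Let $m\le m_s$. If $z<z_s$, then $M(z)=m$ by \eqref{alt}. If $z=z_s$, then $m_s=M(z)\le m\le m_s$, and again $M(z)=m$. As $M$ is strictly increasing and $M(0)=0$, this determines $z$ and shows that $z>0$. The solution and the equilibrium now have the same mass. Therefore
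$$
\sum_ii\io|c_i-Q_iz^i|=2\sum_ii\io(Q_iz^i-c_i)_+ .
$$
The $i$-th term of the last sum is at most $iQ_iz^i$, and it tends to zero by Theorem \ref{thm2}(1). The claim follows by dominated convergence.

(2) Let $m>m_s$. Then $M(z)\le m_s<m$, so \eqref{alt} gives $z=z_s$. The last assertion follows by letting $N\to\infty$ in \eqref{excess}.
\end{proof}

\end{document}
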